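\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[]{Maximizing Neumann fundamental tones of convex domains: \\ a sharp circumradius bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among convex plane domains of given circumradius, the equilateral triangle is shown to be the unique maximizer of the first nonzero Neumann eigenvalue. Hence this eigenvalue strictly decreases whenever an equilateral triangle is enlarged to another convex domain.

The proof builds trial functions on a triangle of points at which the domain touches its circumcircle.
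\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\mu_1$ be the first nonzero eigenvalue of the Neumann Laplacian on a convex plane domain of diameter $D$. By work of Cheng \cite{C75} and Ba\~nuelos and Burdzy \cite{BB99},
\[
\text{$\mu_1 D^2$ is maximal for the degenerate obtuse isosceles triangle.}
\]
We solve the corresponding problem for the circumradius $R$, where the answer is nondegenerate:
\[
\text{$\mu_1 R^2$ is maximal for the equilateral triangle.}
\]
The contest is close. The equilateral triangle gives $16\pi^2/27 \simeq 5.849$, and Cheng's degenerate extremal gives about $5.783$.

One consequence is a case of domain monotonicity, a property that Neumann eigenvalues generally lack:
\[
\mu_1(\Omega) < \mu_1(E)
\]
whenever the convex domain $\Omega$ properly contains an equilateral triangle $E$. This solves the exterior problem of Cavallina, Funano, Henrot, Lemenant, Lucardesi and Sakaguchi \cite{CFHLLS} when the obstacle is equilateral.

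The essential case is that of a domain touching its circumcircle at the vertices of an acute triangle. If this triangle is far from equilateral, we place Bessel trial functions at the ends of its longest side, as Cheng did, and stretch them radially to exploit the width of the domain. Otherwise we transplant both fundamental modes of the equilateral triangle, weight them unequally, and extend them as constants along the normals to the sides. Convexity reduces the extra part of the domain to a one-parameter family of triangular caps.

Sharp upper bounds under other normalizations have a long history. The disk maximizes $\mu_1$ for given area, by Szeg\H{o} \cite{S54} and Weinberger \cite{W56}, and a polygonal version was obtained recently by Luo and Xie \cite{LX26}. For triangles see Laugesen and Siudeja \cite{LS09} and Dai and Sun \cite{DS26}. The problem for convex domains of given perimeter remains open \cite{HLL}; our theorem settles it for a class that includes all triangles.

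\section{\bf Notation}

Throughout, $\Omega$ is a bounded convex plane domain, with area $|\Omega|$, diameter $D$ and perimeter $L$. Its \textbf{circumradius} $R$ is the radius of the smallest closed disk containing it. The \textbf{fundamental tone} $\mu_1$ is the largest constant such that
\begin{equation} \label{eq:rayleigh}
\int_\Omega |\nabla U|^2 \, dA \geq \mu_1 \Big( \int_\Omega |U|^2 \, dA - \frac{1}{|\Omega|} \Big| \int_\Omega U \, dA \Big|^2 \Big)
\end{equation}
for all $U \in H^1(\Omega)$. Summing over components extends \eqref{eq:rayleigh} to vector valued $U$. Put
\[
\lambda = \frac{16\pi^2}{27} \simeq 5.84865, \qquad \kappa = \sqrt{\lambda} \simeq 2.41840 ,
\]
and let $j \simeq 2.40483$ be the first positive root of the Bessel function $J_0$.

The center of the smallest disk lies in the convex hull of the points where $\partial \Omega$ meets the boundary circle. Hence either $D=2R$, or three of these points form an acute triangle $T$. We call $T$ a \textbf{contact triangle}, and write
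\begin{itemize}
\item[] $A \geq B \geq C$ for its angles,
\item[] $l_1 \geq l_2 \geq l_3$ for the opposite side lengths,
\item[] $S^2 = l_1^2+l_2^2+l_3^2$.
\end{itemize}

The decimal constants in our proofs come from evaluating elementary and Bessel functions at finitely many points, and can be checked with a calculator.

\section{\bf Results}

\begin{theorem} \label{th:main}
Every bounded convex plane domain satisfies
\[
\mu_1 R^2 \leq \frac{16\pi^2}{27} .
\]
Equality holds if and only if the domain is an equilateral triangle.
\end{theorem}

For comparison, Cheng's bound $\mu_1 D^2 \leq 4j^2$ and Jung's inequality $D \geq \sqrt{3} R$ give $\mu_1 R^2 \leq 4j^2/3 \simeq 7.71$. In the other direction, Payne and Weinberger's inequality \cite{PW60} yields $\mu_1 R^2 \geq \pi^2/4$, and thin rectangles approach this value. Both ends of the range of $\mu_1 R^2$ are therefore known.

Enlarging a domain cannot decrease its circumradius, and so we deduce:

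\begin{corollary}[Domain monotonicity] \label{co:mono}
If a bounded convex domain $\Omega$ contains an equilateral triangle $E$, then $\mu_1(\Omega) \leq \mu_1(E)$, with equality only when $\Omega=E$.
\end{corollary}

Next comes a three-point analogue of Cheng's bound.

\begin{corollary} \label{co:three}
For all $z_1,z_2,z_3 \in \overline{\Omega}$,
\[
\mu_1 \big( |z_1-z_2|^2+|z_2-z_3|^2+|z_3-z_1|^2 \big) \leq \frac{16\pi^2}{3} .
\]
Further, $\mu_1 L^2 \leq 16\pi^2$ for every convex domain with $L \leq 3\sqrt{3}R$.
\end{corollary}

Indeed, with the origin at the center of the smallest disk, the sum of squares equals $3\sum |z_k|^2 - |\sum z_k|^2 \leq 9R^2$. The second claim is immediate from the theorem.

\subsubsection*{Remarks on the literature.} When $\Omega$ is the triangle with vertices $z_1,z_2,z_3$, both inequalities in Corollary~\ref{co:three} are due to Laugesen and Siudeja \cite[Theorem~3.1]{LS09}. Laugesen, Polterovich and Siudeja asked for the maximum of $\mu_1 L^2$ over all convex domains. The conjectured value is $16\pi^2$, and Henrot, Lemenant and Lucardesi \cite{HLL} proved it for domains with two axes of symmetry. That conjecture would imply Corollary~\ref{co:mono}. It would not directly imply Theorem~\ref{th:main}, since $L/R$ can be as small as $4$.

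In \cite{CFHLLS}, a domain that maximizes $\mu_1$ among its convex supersets is called a self-domain for the exterior problem, and the disk and square are given as examples. Corollary~\ref{co:mono} adds the equilateral triangle. Bucur, Gentile and Henrot \cite{BGH26} have improved Cheng's bound by a term quadratic in the width. We have not found a sharp upper bound in terms of circumradius in the literature.

\medskip
By scaling, Theorem~\ref{th:main} follows from the next two propositions, together with the value of $\mu_1$ for the equilateral triangle.

\begin{proposition} \label{pr:far}
Let $R=1$. If $D=2$, or if $\Omega$ has a contact triangle with $l_1^2 > \frac{11}{27} S^2$, then $\mu_1 < \lambda$.
\end{proposition}

\begin{proposition} \label{pr:near}
Let $R=1$. If $\Omega$ has a contact triangle with $l_1^2 \leq \frac{11}{27} S^2$, and $\Omega$ is not an equilateral triangle, then $\mu_1 < \lambda$.
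\end{proposition}

\section{\bf Fundamental modes of the equilateral triangle} \label{sec:equi}

Write $z=x+iy$ and $\omega=e^{2\pi i/3}$, and let $E$ be the triangle with vertices $1,\omega,\omega^2$. It has circumradius $1$ and $\mu_1(E)=\lambda$; see \cite{M02} or \cite[\S4]{LS10}. The eigenspace is spanned by the real and imaginary parts of
\[
W(z) = \sum_{k=0}^2 \omega^k e^{i\kappa \operatorname{Im}(\overline{\omega}^k z)} = e^{i\kappa y} + 2 e^{-i\kappa y/2} \cos \frac{2\pi}{3}(1-x) .
\]
Note $W(\omega z)=\omega W(z)$. Regard $W$ as a plane vector field, and put $u_\xi = W \cdot \xi$ for each unit vector $\xi$. Then $u_\xi$ has mean value zero, and
\begin{equation} \label{eq:means}
\begin{gathered}
\frac{1}{|E|} \int_E u_\xi^2 \, dA = \frac32 , \qquad
\frac{1}{|E|} \int_E (\partial_\xi u_\xi)^2 \, dA = \frac{3\lambda}{4}(1+c) , \\
\frac{1}{|E|} \int_E (\partial_{\xi^\perp} u_\xi)^2 \, dA = \frac{3\lambda}{4}(1-c) , \qquad \text{where } c = \frac{243}{32\pi^2} .
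\end{gathered}
\end{equation}
For $\xi$ along the coordinate axes, these are the integrals recorded in \cite[\S4]{LS10}, after rescaling. As a function of the argument of $\xi$, each integral is a trigonometric polynomial with frequencies $0,2,4$ and period $2\pi/3$. Hence it is constant.

Parametrize a side of $E$ linearly by $\tau \in [-\pi/3,\pi/3]$. Let $\mathbf{t}$ be the unit tangent in the direction of increasing $\tau$, and $\mathbf{n}$ the outward unit normal. On this side
\begin{equation} \label{eq:trace}
W = f(\tau) \, \mathbf{t} + g(\tau) \, \mathbf{n}, \qquad f = 2\sin \tau + \sin 2\tau, \quad g = 2\cos \tau - \cos 2\tau .
\end{equation}
To see this, take $x=-1/2$ and $\tau=\kappa y/2$ in the formula for $W$, and then rotate.

\section{\bf Bessel trial functions at a contact point} \label{sec:bessel}

In this section $\Omega$ lies in a unit disk, the origin belongs both to $\partial \Omega$ and to the boundary circle, and the positive $x$-axis points into the disk. We use polar coordinates with $|\theta|<\pi$. By convexity, each ray from the origin meets $\Omega$ in an initial segment, possibly empty.

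\begin{definition}\rm
A number $b>0$ is \textbf{admissible} if there is a function $\phi \in H^1(\Omega)$, not identically zero, that vanishes for $x \geq b$ and satisfies $\int_\Omega |\nabla \phi|^2 \, dA \leq \lambda \int_\Omega \phi^2 \, dA$.
\end{definition}

Any number larger than an admissible one is admissible. Let $K(t)=\int_0^t J_0(s)^2 s \, ds = \frac12 t^2 \big( J_0(t)^2+J_1(t)^2 \big)$. Since $(tJ_0J_1)' = t(J_0^2-J_1^2)$, we have
\[
\Lambda_\gamma(t) := \int_0^t (J_1^2 - \gamma J_0^2) \, s \, ds = -tJ_0(t)J_1(t) + (1-\gamma) K(t) .
\]

\begin{lemma} \label{le:ray}
Let $0 \leq t \leq j$. If $\gamma \geq 1$ then $\Lambda_\gamma(t) \leq 0$. The inequality
\[
\Lambda_\gamma(t) \leq (1-\gamma) K(j)
\]
holds if $\gamma \leq 1$, and also if $1 \leq \gamma \leq 1.6$ and $t \geq 7/8$.
\end{lemma}

\begin{proof}
Only the last claim needs proof. The ratio $J_1/J_0$ increases on $(0,j)$, and so $\Lambda_\gamma$ first decreases and then increases. Thus it suffices to check $t=j$, where equality holds, and $t=7/8$. At the latter point $tJ_0J_1 > 0.283$ and $K(j)-K(t) < 0.464$, while $0.6 \times 0.464 < 0.283$.
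\end{proof}

Part (a) of the next lemma is Cheng's construction. Part (b) stretches the Bessel function by a factor depending on direction, a device used in \cite{PS51}, \cite{F07} and \cite[\S5.1]{LS10}. For an angle $\beta$ measured in degrees, put
\[
\ell(\beta) = 0.941 - 0.0022 \, (\beta - 55) .
\]

\begin{lemma} \label{le:admissible}
(a) The number $j/\kappa < 0.9944$ is admissible.

(b) If $\beta \leq 77^\circ$ and $\Omega$ contains the sector $\{ 0<r<0.46, \ 0<\theta<\beta \}$, then $\ell(\beta)$ is admissible. When $\beta=50^\circ$, a sector of radius $0.4$ suffices.
\end{lemma}

\begin{proof}
Given a positive Lipschitz function $\rho(\theta)$, let $\phi = J_0(jr/\rho(\theta))$ for $r<\rho(\theta)$, and $\phi=0$ elsewhere. Substituting $s=jr/\rho(\theta)$ gives
\begin{equation} \label{eq:polar}
\int_\Omega \big( |\nabla \phi|^2 - \lambda \phi^2 \big) \, dA
= \int \! \int_0^{t(\theta)} \Big[ \Big( 1 + \frac{\rho'^2}{\rho^2} \Big) J_1^2 - \frac{\lambda \rho^2}{j^2} J_0^2 \Big] s \, ds \, d\theta ,
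\end{equation}
where $t(\theta) \in [0,j]$ marks the point at which the ray leaves either $\Omega$ or the support of $\phi$. For (a), take $\rho \equiv j/\kappa$. The inner integral is then $\Lambda_1(t(\theta)) \leq 0$.

Part (b) follows from (a) when $\beta \leq 30^\circ$. Otherwise choose slopes $m_\pm = \tan \theta_\pm$ from the table below, and define
\[
\delta = \beta - \theta_+, \qquad q = \frac{m_+ + m_- + \delta}{m_+ + m_- + (1+m_+^2)\delta}, \qquad b = \frac{j\sqrt{q}}{\kappa},
\]
with $\delta$ in radians. The last three columns give values at the two ends of each range, with $q$ and $b$ rounded to four places.
\[
\begin{array}{c|cc|c|c|c}
\beta & m_+ & m_- & q & b & \ell(\beta) \\ \hline
30^\circ \text{ to } 50^\circ & 1/\sqrt{3} & 1/3 & 1.0000, \ 0.9154 & 0.9944, \ 0.9514 & 0.9960, \ 0.9520 \\
50^\circ \text{ to } 60^\circ & 3/4 & 2/5 & 0.9145, \ 0.8725 & 0.9509, \ 0.9288 & 0.9520, \ 0.9300 \\
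60^\circ \text{ to } 77^\circ & 9/10 & 1/2 & 0.8707, \ 0.8025 & 0.9279, \ 0.8908 & 0.9300, \ 0.8926
\end{array}
\]
On each range $\log q$ is a decreasing convex function of $\beta$. Hence $b$ is convex, and the table shows $b \leq \ell(\beta)$ throughout. It shows also that the numbers $\gamma_\pm = q(1+m_\pm^2)$ satisfy $\gamma_- \geq 1$ and $1 \leq \gamma_+ \leq 1.6$.

Let $\rho(\theta) = b \sec \theta$ for $-\theta_- \leq \theta \leq \theta_+$, and extend $\rho$ continuously by a constant on each side of this interval. Then $\phi$ vanishes for $x \geq b$. The inner integral in \eqref{eq:polar} equals $\sec^2 \theta \, \Lambda_q(t(\theta))$ in the interval, and $\Lambda_{\gamma_\pm}(t(\theta))$ outside it.

For $\theta_+<\theta<\beta$, the sector hypothesis gives
\[
t(\theta) \geq \min \big( j , \, 0.46 \, \kappa/\sqrt{\gamma_+} \big) > 7/8 .
\]
When $\beta=50^\circ$ we use the first row, so that $\gamma_+<1.221$, and the same conclusion holds with $0.4$ in place of $0.46$. By Lemma~\ref{le:ray}, the right side of \eqref{eq:polar} is at most
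\[
K(j) \big[ (1-q)(m_+ + m_-) + (1-\gamma_+) \delta \big] ,
\]
which is zero by the choice of $q$.
\end{proof}

\section{\bf Proof of Proposition~\ref{pr:far}: contact triangles far from equilateral}

Suppose two contact points lie a distance $l$ apart. Apply Section~\ref{sec:bessel} at each of them, with the $x$-axis pointing toward the other and the $y$-axis oriented as we please. If we find admissible numbers whose sum is less than $l$, then $\mu_1<\lambda$. Indeed, the two functions have disjoint supports, so some nontrivial combination has mean value zero and Rayleigh quotient at most $\lambda$. This combination vanishes on an open subset of $\Omega$, and hence is not an eigenfunction.

Lemma~\ref{le:admissible}(a) disposes of the case $D=2$. In the remaining case we use the ends of the longest side of $T$, for which $l=2\sin A$.

Since $B \leq A$ and $A$ is acute, the expression
\[
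\sin^2 B + \sin^2 C = 1 + \cos A \cos (B-C)
\]
is at least its value $\sin^2 A + \sin^2 2A$ at $B=A$. Thus $S^2 \geq (2+4\cos^2 A) \, l_1^2$. The hypothesis now forces $\cos^2 A < 5/44$, and so $A > 70.29^\circ$.

The altitudes of $T$ from the two chosen vertices are both at least $2\sin A \sin C$. Therefore $\Omega$ contains sectors of this radius at those vertices, with apertures $B$ and $C$.

\smallskip
\emph{Case 1: $C \geq 26^\circ$.} Then $B \leq 77^\circ$, and the radius exceeds $0.8$. Hence $\ell(B)$ and $\ell(C)$ are admissible. We need
\[
\ell(B)+\ell(C) = 1.882 + 0.0022 \, (A-70) < 2\sin A .
\]
This holds at $A=70.29^\circ$, where the two sides are about $1.88264$ and $1.88282$, and also at $A=90^\circ$. It holds in between by concavity.

\smallskip
\emph{Case 2: $C<26^\circ$ and $A<84^\circ$.} Then $A>77^\circ$, $B>50^\circ$ and $C>12^\circ$. The radius exceeds $2\sin 77^\circ \sin 12^\circ > 0.4$, so $\ell(50^\circ)=0.952$ is admissible at the vertex with angle $B$. At the other vertex use Lemma~\ref{le:admissible}(a). The sum is less than $1.947 < 2\sin 77^\circ$.

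\smallskip
\emph{Case 3: $A \geq 84^\circ$.} Use Lemma~\ref{le:admissible}(a) at both vertices, noting that $2 \times 0.9944 < 2\sin 84^\circ$. The proof is complete.

\section{\bf Averages against concave weights} \label{sec:caps}

This section estimates the boundary functions $f$ and $g$ from \eqref{eq:trace}. Put $\alpha=\pi/3$, and write $\av{F}$ for the average of $F$ against a probability density on $[-\alpha,\alpha]$.

\subsection{Tent weights}

For $-1 \leq p \leq 1$, the \textbf{tent} $\psi_p$ is the density whose graph bounds a triangle with base $[-\alpha,\alpha]$ and apex above $\tau=p\alpha$. Denote its averages by $\av{\cdot}_p$. Direct integration gives
\begin{equation} \label{eq:trig}
\av{\cos m\tau}_p = \frac{2(\cos mp\alpha - \cos m\alpha)}{m^2\alpha^2(1-p^2)}, \qquad
\av{\sin m\tau}_p = \frac{2(\sin mp\alpha - p\sin m\alpha)}{m^2\alpha^2(1-p^2)} ,
\end{equation}
with limits taken at $p = \pm 1$. For an entire function $k$, and with $w = \alpha^2(1-s+sp^2)$, one also has
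\begin{equation} \label{eq:rep}
\av{k(\tau^2)}_p = \int_0^1 \!\! \int_0^1 k(v^2 w) \, dv \, ds , \qquad
\av{\tau k(\tau^2)}_p = p\alpha \int_0^1 \!\! \int_0^1 v^2 k(v^2 w) \, dv \, ds ,
\end{equation}
as is checked on monomials. So if $k$ is monotone, concave or convex on $[0,\alpha^2]$, then $\av{k(\tau^2)}_p$ and $\av{\tau k(\tau^2)}_p/p$ have the same property as functions of $p^2$.

\begin{lemma} \label{le:tent}
Let $0 \leq p \leq 1$. Then $1.299 \leq \av{g}_p^2 \leq 9/4$, $\av{g'^2}_p \leq 0.37$ and $\av{f}_p \leq \av{fg}_p \leq 1.55p$. Further,
\begin{align*}
\av{f^2}_p & \geq 2.059 + c_1 p^2, & c_3 p & \leq \av{f}_p \leq 1.221 p, \\
\av{f'^2}_p & \leq 10.98 - c_2 p^2, & c_4 p & \leq \av{f'g'}_p \leq 1.354 p ,
\end{align*}
where
\[
(c_1,c_2,c_3,c_4) =
\begin{cases}
(1.632, \ 3.912, \ 1.127, \ 0.757) & \text{if } p \leq 3/4, \\
(1.370, \ 3.256, \ 1.060, \ 0.516) & \text{if } p > 3/4 .
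\end{cases}
\]
\end{lemma}

\begin{proof}
On $[0,\alpha]$ the four functions
\[
f' = 2\cos\tau + 2\cos 2\tau, \qquad \frac{f}{\tau}, \qquad -\frac{f''}{\tau}, \qquad \frac{g'}{\tau} = \frac{2\sin\tau}{\tau}(2\cos\tau-1)
\]
are nonnegative and decreasing. Hence, as functions of $\tau^2$, we see $f^2$ is concave, $f'^2$ is convex, $f'g'/\tau$ is decreasing, and $g$ increases from $1$ to $3/2$. By \eqref{eq:rep}, the quantities
\[
\frac{\av{f^2}_p - \av{f^2}_0}{p^2}, \qquad \frac{\av{f'^2}_0 - \av{f'^2}_p}{p^2}, \qquad \frac{\av{f}_p}{p}, \qquad \frac{\av{f'g'}_p}{p}
\]
decrease with $p$, while $\av{g}_p$ increases. Next,
\begin{align*}
f^2 & = \tfrac52 + 2\cos\tau - 2\cos 2\tau - 2\cos 3\tau - \tfrac12 \cos 4\tau , \\
f'^2 & = 4 + 4\cos\tau + 2\cos 2\tau + 4\cos 3\tau + 2\cos 4\tau , \\
g'^2 & = 4 - 4\cos\tau - 2\cos 2\tau + 4\cos 3\tau - 2\cos 4\tau , \\
f'g' & = 4\sin\tau - 2\sin 2\tau + 2\sin 4\tau .
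\end{align*}
Formula \eqref{eq:trig} then gives the following values, rounded to four places.
\[
\begin{array}{c|cccccc}
p & \av{f^2}_p & \av{f'^2}_p & \av{f}_p/p & \av{f'g'}_p/p & \av{g}_p & \av{g'^2}_p \\ \hline
0 & 2.0599 & 10.9785 & 1.2209 & 1.3539 & 1.1399 & 0.2638 \\
3/4 & 2.9784 & 8.7777 & 1.1272 & 0.7576 & & \\
1 & 3.4304 & 7.7215 & 1.0607 & 0.5167 & & 0.2785
\end{array}
\]
The bounds on $\av{g}_p$ and the displayed bounds in the lemma follow.

The even part of $\psi_p$ is the minimum of $\psi_0/(1-p^2)$ and the constant $1/(\alpha(1+p))$. Therefore
\[
\av{g'^2}_p \leq \min \Big( \frac{\av{g'^2}_0}{1-p^2} , \frac{2\av{g'^2}_1}{1+p} \Big) \leq 0.37 ,
\]
where we use the first entry for $p \leq 0.53$ and the second otherwise.

Finally, $\av{fg}_p \geq \av{f}_p$ by \eqref{eq:rep}, since $g \geq 1$. Put $x=\cos\tau \in [1/2,1]$. The Cusa--Huygens inequality $(\sin\tau)/\tau \leq (2+x)/3$ gives
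\[
\frac{fg}{\tau} \leq \frac23 \big( 2+7x+3x^2-4x^3-2x^4 \big) .
\]
The quartic is concave on $[1/2,1]$, with value $6.6528$ and slope $0.024$ at $x=0.8$. So $fg/\tau \leq 4.44$, and \eqref{eq:rep} yields $\av{fg}_p \leq 4.44 \, p\alpha/3 \leq 1.55p$.
\end{proof}

\subsection{General concave weights}

\begin{lemma} \label{le:cap}
Assume $0.287 \leq \vartheta \leq 0.405$ and $9/44 \leq \eta \leq 0.48$. Let $\ba,\bb$ be plane vectors with $|\ba \cdot \bb| = \zeta |\ba|^2$, where $0 \leq \zeta \leq 1/\sqrt{3}$, and put $U = f\ba + g\bb$. Then for every concave probability density, the quantity
\begin{equation} \label{eq:Q}
Q = \av{|U|^2} - \vartheta \, |\av{U}|^2 - \eta \, \av{|U'|^2}
\end{equation}
satisfies
\[
Q \geq \big( 2.059 - 10.98\eta - 0.53\zeta^2 \big) |\ba|^2 + \big( 1.299(1-\vartheta) - 0.37\eta \big) |\bb|^2 .
\]
\end{lemma}

\begin{proof}
Every concave density is a mixture of tents, and $Q$ is a concave function of the density. So we may assume the density is $\psi_p$. After replacing $\tau$ and $\ba$ by their negatives if necessary, we may assume $p \geq 0$. Expand $Q = F|\ba|^2 + 2H \, \ba \cdot \bb + G|\bb|^2$, where
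\begin{gather*}
F = \av{f^2} - \vartheta \av{f}^2 - \eta \av{f'^2}, \qquad G = \av{g^2} - \vartheta \av{g}^2 - \eta \av{g'^2}, \\
H = \av{fg} - \vartheta \av{f}\av{g} - \eta \av{f'g'} .
\end{gather*}
By Jensen's inequality and Lemma~\ref{le:tent}, $G \geq 1.299(1-\vartheta) - 0.37\eta$. That lemma also gives
\begin{gather*}
F \geq 2.059 - 10.98\eta + F_2 \, p^2, \qquad F_2 = c_1 + c_2\eta - 1.491\vartheta , \\
-0.65 p \leq H \leq (1.55 - 1.139 \, c_3 \vartheta - c_4 \eta) \, p .
\end{gather*}
It remains to prove
\begin{equation} \label{eq:cross}
F_2 \, p^2 - 2|H|\zeta + 0.53\zeta^2 \geq 0 .
\end{equation}

If $p \leq 3/4$, then $F_2 \geq 2.432 - 1.491\vartheta$ and $|H| \leq (1.396 - 1.283\vartheta)p$. Inequality \eqref{eq:cross} follows because
\[
(1.396 - 1.283\vartheta)^2 \leq 0.53 \, (2.432 - 1.491\vartheta) ,
\]
which by convexity needs checking only at $\vartheta=0.287$ and $\vartheta=0.405$.

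If $p > 3/4$, then $F_2 \geq 1.43$ and $|H| \leq 1.1p$, and also $p \geq 1.29\zeta$. Now \eqref{eq:cross} follows because $1.43t^2 - 2.2t + 0.53 > 0$ for $t \geq 1.29$.
\end{proof}

\section{\bf Proof of Proposition~\ref{pr:near}: contact triangles close to equilateral}

Szeg\H{o}'s inequality \cite{S54} says that $\mu_1 |\Omega| \leq \pi (j'_{1,1})^2$, where $j'_{1,1} \simeq 1.841184$ is the first positive root of $J_1'$. The right side is less than $10.6499 < 1.821\lambda$. Thus we may assume
\begin{equation} \label{eq:area}
|\Omega| \leq 1.821 .
\end{equation}

\subsection{The shape of the contact triangle}

Let $\Phi$ be an affine map of $E$ onto $T$. Write its singular values as $\sqrt{\sigma(1+\e)}$ and $\sqrt{\sigma(1-\e)}$, where $0 \leq \e < 1$, and let $\xi_1,\xi_2$ be corresponding orthonormal directions in the plane of $E$. A side of $E$ making angle $\varphi/2$ with $\xi_1$ is mapped to a side of length $l$, where
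\[
l^2 = 3\sigma(1+\e\cos\varphi) .
\]
The three values of $\varphi$ differ by multiples of $2\pi/3$. Hence $S^2=9\sigma$, and the hypothesis says that $\e\cos\varphi \leq 2/9$ on every side. On the longest side we can take $|\varphi| \leq \pi/3$, and so $\e \leq 4/9$.

We have $|T| = \frac{3\sqrt{3}}{4}\sigma\sqrt{1-\e^2}$. Also $l_1l_2l_3=4|T|$, since $T$ is inscribed in a unit circle. These formulas give the equality in
\begin{equation} \label{eq:sigma}
\frac{1}{\sigma} = 1 + \frac{\e^2(1+\e\cos 3\varphi)}{4(1-\e^2)} \leq 1 + \frac{\e^2}{3} .
\end{equation}
The inequality amounts to $\e\cos 3\varphi \leq \frac13 - \frac43\e^2$. To verify it, take $|\varphi| \leq \pi/3$. If $\e^2 \leq 1/12$ then $\e\cos 3\varphi \leq \e\cos\varphi \leq 2/9$, which suffices. If $\e^2 > 1/12$ then $\cos^2\varphi<3/4$, so that $\cos 3\varphi<0$, which again suffices.

From \eqref{eq:sigma} we get $\sigma\sqrt{1-\e^2} \geq 1-\frac56\e^2$. Combining with \eqref{eq:area} shows
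\begin{equation} \label{eq:theta}
\frac{|\Omega \setminus T|}{|\Omega|} \leq \vartheta, \qquad \text{where } \vartheta = 0.287 + 0.595\e^2 \in [0.287,0.405] .
\end{equation}

\subsection{The trial function on the triangle}

Linear transplantation of the equilateral modes was used for triangles in \cite{LS09}. Here we need both modes at once. Let $M$ be the symmetric matrix with eigenvalues $\sqrt{1+9\e/4}$ and $\sqrt{1-9\e/4}$ in the directions $\xi_1$ and $\xi_2$, and put
\[
U = M \, (W \circ \Phi^{-1}) \qquad \text{on } T .
\]
Then $\int_T U \, dA = 0$, and by \eqref{eq:means},
\[
\int_T |U|^2 \, dA = 3|T|, \qquad \int_T |\nabla U|^2 \, dA = 3\lambda h |T|, \qquad \text{where } h = \frac{1-\frac94 c \, \e^2}{\sigma(1-\e^2)} .
\]
Since $\frac94 c > 1.731$, estimate \eqref{eq:sigma} implies
\begin{equation} \label{eq:h}
1-h \geq \frac{(0.397+0.577\e^2) \, \e^2}{1-\e^2} .
\end{equation}
Using $1-\vartheta \geq 0.713(1-\e^2)$ and $\e^2 \leq 16/81$, we deduce
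\begin{equation} \label{eq:budget}
3(1-h) \, \frac{1-\vartheta}{\vartheta} \geq \frac{2.139 \, (0.397+0.577\e^2)}{0.287+0.595\e^2} \, \e^2 \geq 2.7\e^2 .
\end{equation}

\subsection{The trial function on the caps}

The sides of $T$ cut three circular segments from the circumscribed disk. Each is smaller than a half disk, because $T$ is acute. Thus the part of $\Omega$ beyond a side projects orthogonally into that side, and by convexity it is the region under the graph of a concave function on the side. Call these three parts \textbf{caps}, and denote their areas by $a_1,a_2,a_3 \geq 0$.

Extend $U$ to each cap so that it is constant along the normals to the side. (Extension by constants is familiar from \cite{W56} and \cite{HLL}.) The extended function is Lipschitz. By \eqref{eq:rayleigh}, it will be enough to prove positivity of
\[
N = \int_\Omega |U|^2 \, dA - \frac{1}{|\Omega|} \Big| \int_\Omega U \, dA \Big|^2 - \frac{1}{\lambda} \int_\Omega |\nabla U|^2 \, dA .
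\]
If there are no caps then $\Omega=T$. In that case $\e>0$ by hypothesis, and $N=3(1-h)|T|>0$ by \eqref{eq:h}.

Now consider a cap of positive area, over the side with parameter $\varphi$. Put
\[
X = \tfrac94 \e\cos\varphi, \qquad Y = \tfrac94 \e\sin\varphi .
\]
The condition $\e\cos\varphi \leq 2/9$, applied to all three sides, says that
\[
-1 \leq X \leq \tfrac12, \qquad |Y| = \zeta(1+X) \quad \text{for some } \zeta \in [0,1/\sqrt{3}] .
\]
By \eqref{eq:trace} we have $U=f\ba+g\bb$ on the cap, with $\ba=M\mathbf{t}$ and $\bb=M\mathbf{n}$. These vectors satisfy
\[
|\ba|^2 = 1+X, \qquad |\bb|^2 = 1-X, \qquad |\ba \cdot \bb| = |Y| = \zeta|\ba|^2 .
\]
The parameter $\tau$ changes at the rate $2\pi/(3l)$ along the side. Hence by \eqref{eq:sigma},
\[
|\nabla U|^2 = \frac{3\lambda}{4l^2} |U'|^2 \leq \lambda \eta \, |U'|^2, \qquad \text{where } \eta = \frac{1+\e^2/3}{4(1+4X/9)} \in [9/44,0.48] .
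\]

Averages over the cap are averages against a concave density in $\tau$. Write $\overline{U}_k$ for the average of $U$ over the $k$-th cap, and $Q_k$ for the corresponding quantity \eqref{eq:Q}. All sums below run over the caps of positive area. By Cauchy--Schwarz and \eqref{eq:theta},
\[
\frac{1}{|\Omega|} \Big| \int_\Omega U \, dA \Big|^2 = \frac{1}{|\Omega|} \Big| \sum a_k \overline{U}_k \Big|^2 \leq \vartheta \sum a_k |\overline{U}_k|^2 .
\]
Also $|T| \geq \frac{1-\vartheta}{\vartheta} \sum a_k$ by \eqref{eq:theta}. Therefore \eqref{eq:budget} gives
\begin{equation} \label{eq:N}
N \geq 3(1-h)|T| + \sum a_k Q_k \geq \sum a_k \, (Q_k + 2.7\e^2) .
\end{equation}

\subsection{The final estimate}

We show that $Q+2.7\e^2>0$ for each cap. Put
\[
Z = \frac{10.98(1+X)+0.37(1-X)}{4(1+4X/9)} .
\]
Inserting the values of $\vartheta$ and $\eta$ into Lemma~\ref{le:cap} gives
\begin{align*}
Q + 2.7\e^2 \geq {} & (2.985 + 1.133X - Z) + \e^2 \big( 2.7 - 0.773(1-X) - Z/3 \big) \\
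& - 0.53\zeta^2(1+X) .
\end{align*}
Division shows that for $-1 \leq X \leq 1/2$,
\[
Z = 2.8375 + \frac{5009}{3600} \Big( X - \frac{4X^2}{9+4X} \Big) \leq 2.838 + 1.391X - 0.5X^2 .
\]
Hence the coefficient of $\e^2$ above is at least $0.98+0.3X$. Since $\e^2 = \frac{16}{81}(X^2+Y^2)$, we obtain
\begin{align*}
Q + 2.7\e^2 \geq {} & 0.147 - 0.258X + 0.5X^2 - 0.53\zeta^2(1+X) \\
& + \tfrac{16}{81} \big( X^2 + \zeta^2(1+X)^2 \big)(0.98+0.3X) .
\end{align*}
The right side is an affine function of $\zeta^2 \in [0,1/3]$. At $\zeta=0$ it is at least $0.147-0.258X+0.5X^2$. At $\zeta^2=1/3$ it is the cubic
\[
0.147 - 0.258X + 0.5X^2 - \tfrac{0.53}{3}(1+X) + \tfrac{16}{243} \big( 0.98+2.26X+4.52X^2+1.2X^3 \big) ,
\]
which is at least $0.034 - 0.286X + 0.71X^2$, because $X^3 \geq -X^2$. Both quadratics have negative discriminant, and so are positive.

Thus $N>0$ by \eqref{eq:N}. This proves Proposition~\ref{pr:near}, and with it Theorem~\ref{th:main}.

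\begin{thebibliography}{99}

\bibitem{BB99} R. Ba\~nuelos and K. Burdzy. {\it On the ``hot spots'' conjecture of J.~Rauch.} J. Funct. Anal. 164 (1999), 1--33.

\bibitem{BGH26} D. Bucur, A. Gentile and A. Henrot. {\it Quantitative Kr\"oger inequalities for Neumann eigenvalues of convex domains.} Preprint, arXiv:2604.13246.

\bibitem{CFHLLS} L. Cavallina, K. Funano, A. Henrot, A. Lemenant, I. Lucardesi and S. Sakaguchi. {\it Two extremum problems for Neumann eigenvalues.} J. Anal. Math. (2025).

\bibitem{C75} S. Y. Cheng. {\it Eigenvalue comparison theorems and its geometric applications.} Math. Z. 143 (1975), 289--297.

\bibitem{DS26} G. Dai and Y. Sun. {\it Sharp Neumann eigenvalue means on triangles.} Preprint, arXiv:2609.38953.

\bibitem{F07} P. Freitas. {\it Precise bounds and asymptotics for the first Dirichlet eigenvalue of triangles and rhombi.} J. Funct. Anal. 251 (2007), 376--398.

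\bibitem{HLL} A. Henrot, A. Lemenant and I. Lucardesi. {\it An isoperimetric problem with two distinct solutions.} arXiv:2210.17225.

\bibitem{LS09} R. S. Laugesen and B. A. Siudeja. {\it Maximizing Neumann fundamental tones of triangles.} J. Math. Phys. 50 (2009), 112903.

\bibitem{LS10} R. S. Laugesen and B. A. Siudeja. {\it Minimizing Neumann fundamental tones of triangles: an optimal Poincar\'e inequality.} J. Differential Equations 249 (2010), 118--135.

\bibitem{LX26} S. Luo and B. Xie. {\it The regular $N$-gon maximizes first positive Neumann eigenvalue among simple polygons with at most $N$ sides and fixed area.} Preprint, arXiv:2611.26729.

\bibitem{M02} B. J. McCartin. {\it Eigenstructure of the equilateral triangle. II. The Neumann problem.} Math. Probl. Eng. 8 (2002), 517--539.

\bibitem{PW60} L. E. Payne and H. F. Weinberger. {\it An optimal Poincar\'e inequality for convex domains.} Arch. Rational Mech. Anal. 5 (1960), 286--292.

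\bibitem{PS51} G. P\'olya and G. Szeg\H{o}. Isoperimetric Inequalities in Mathematical Physics. Princeton University Press, Princeton, 1951.

\bibitem{S54} G. Szeg\H{o}. {\it Inequalities for certain eigenvalues of a membrane of given area.} J. Rational Mech. Anal. 3 (1954), 343--356.

\bibitem{W56} H. F. Weinberger. {\it An isoperimetric inequality for the $N$-dimensional free membrane problem.} J. Rational Mech. Anal. 5 (1956), 633--636.

\end{thebibliography}
\end{document}
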